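# A short proof of the cycle constraint for maximum planar subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chimani and Wiedera strengthened the standard integer program for the maximum planar subgraph problem with binary variables for short cycles and a *cycle constraint*. We give a short proof of their theorem that this constraint is valid. It consists of an edge-deletion argument and a one-line double count. It uses no block decomposition, special embedding, triangulation or face degrees. We also reprove that the resulting LP relaxations form a strict hierarchy.

## 1. The theorem and its background

Throughout, $G$ is a finite simple non-planar graph with $n$ vertices and edge set $E$, and $m=|E|$. Planar subgraphs of $G$ keep all $n$ vertices. We identify a cycle $\alpha$ with its edge set, so $|\alpha|$ is its length.

The *Kuratowski model* of Mutzel [7] and Jünger and Mutzel [5] has a binary variable $s_e$ for each edge, equal to $1$ if $e$ is deleted. Write $s(X)=\sum_{e\in X}s_e$, and let

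$$h=m-s(E)$$

be the number of edges kept. The model minimizes $s(E)$, or a weighted version of it, subject to two kinds of constraints:

- $s(E(K))\ge1$ for each subdivision $K\subseteq G$ of $K_5$ or $K_{3,3}$;
- Euler's bound $h\le 3n-6$, or $h\le 2n-4$ if $G$ is bipartite.

For an integer $D\ge3$, let $\mathcal C_{\le D}$ be the set of cycles of $G$ of length at most $D$. The *cycle model* $\mathrm{CM}_D$ of Chimani and Wiedera [1] adds a binary variable $c_\alpha$ for each $\alpha\in\mathcal C_{\le D}$, the constraints

$$\sum_{\alpha\in\mathcal C_{\le D}:\ e\in\alpha}c_\alpha\le 2(1-s_e)\qquad(e\in E),\tag{1}$$

and the *cycle constraint*

$$(D-1)h\le (D+1)(n-2)+\sum_{\alpha\in\mathcal C_{\le D}}(D+1-|\alpha|)\,c_\alpha .$$

We use the cycle constraint in the equivalent form

$$\sum_{\alpha\in\mathcal C_{\le D}}(D+1-|\alpha|)\,c_\alpha\ \ge\ (D+1)(h-n+2)-2h.\tag{2}$$

The main theorem of [1], Theorem 6 there, says that these constraints exclude no maximum planar subgraph. We state it for all inclusion-maximal planar subgraphs. This covers the maximum ones, and also those of maximum weight when the weights are positive.

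**Theorem 1 (Chimani–Wiedera).** *Let $H$ be an inclusion-maximal planar subgraph of $G$, and let $s$ be the indicator vector of $E\setminus E(H)$. For every $D\ge3$ there is a binary vector $c$ satisfying (1) and (2).*

Since $H$ is planar, $s$ satisfies the constraints of the Kuratowski model, so $(s,c)$ is feasible for $\mathrm{CM}_D$.

### The previous proof

The only earlier proof I know is the original one [1, Section 3.1]. It works with connected $H$ and has four stages.

1. Decompose $H$ into blocks and choose a suitable outer face. Match the faces of the blocks with those of $H$, so that each face of $H$ receives its own cycle (Lemma 3).
2. Triangulate the faces to express $h$ in terms of the numbers $f_d$ of faces of degree $d$ (Lemma 4).
3. Bound each partial sum $f_3+\dots+f_d$ by a sum of cycle variables (Lemma 5).
4. Eliminate the long faces using Euler's formula. Then eliminate $f_D,f_{D-1},\dots,f_3$ one at a time using the bounds from stage 3.

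Later work uses short faces in a similar way for the genus of a graph [2, 8]. Those papers concern embeddings of the whole graph rather than planar subgraphs.

### What is new

The contribution here is the proof, which makes two changes.

- **Stages 2–4 are removed.** The coefficient $D+1-|\alpha|$ is non-positive for exactly those cycles that have no variable. We may therefore include long cycles in the sum in (2). After that, only the number of chosen cycles and their total length matter.
- **Stage 1 is replaced by the deletion of an edge.** The cycles no longer need to be compared with the faces of a particular embedding. We take any drawing and any cycle on each face. If a cycle is chosen twice, we delete one of its edges and use induction.

The proof does not assume that $G$ or $H$ is connected.

The idea of choosing cycles on face boundaries comes from [1], as does the observation that $H$ is not outerplanar. The double count is the one behind the folklore edge bound for planar graphs of given girth. I do not claim the statement of Lemma 2 below as new. For connected non-outerplanar graphs it is implicit in [1], and with one cycle fewer it follows from the easy direction of Mac Lane's planarity criterion [6]. Neither result is used.

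## 2. Proof of Theorem 1

We need three textbook facts about a plane graph with $n$ vertices and $h$ edges (see [3, Chapter 4]). They are the facts used to prove the girth bound.

- **(P1)** There are at least $h-n+2$ faces, by Euler's formula.
- **(P2)** Each edge borders at most two faces. An edge of a cycle borders one face inside that cycle and one outside it.
- **(P3)** If the graph contains a cycle, then so does the boundary of every face.

**Lemma 2.** *Let $H$ be a planar graph with $n$ vertices and $h$ edges in which some two distinct cycles share an edge. Then $H$ has a set $F$ of at least $h-n+2$ distinct cycles such that each edge lies in at most two of them.*

*Proof.* Take a counterexample $H$ with the fewest edges. Draw it in the plane and, by (P3), choose a cycle in the boundary of each face. If these cycles were distinct, they would form the required set by (P1) and (P2). So two different faces $f$ and $g$ choose the same cycle $\alpha$.

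Let $\beta$ be any cycle containing an edge of $\alpha$. By (P2), one of $f,g$ lies inside $\beta$ and the other outside. Every edge of $\alpha$ borders both $f$ and $g$, so it must lie on $\beta$. Hence $\beta=\alpha$. That is, $\alpha$ shares no edge with any other cycle.

Delete one edge of $\alpha$. This destroys only the cycle $\alpha$, so the remaining graph still has two cycles sharing an edge. By minimality, it has at least $h-n+1$ distinct cycles that use each edge at most twice. All of them are edge-disjoint from $\alpha$. Adding $\alpha$ gives the required set for $H$, a contradiction. ∎

*Proof of Theorem 1.* Some two distinct cycles of $H$ share an edge. Otherwise each component of $H$ would be a cactus, built from one vertex by repeatedly attaching an edge or a cycle at a single vertex. Then $H$ could be drawn with all its vertices on the outer face, and any edge of $E\setminus E(H)$ could be added in that face. Such an edge exists because $G$ is non-planar, so this contradicts maximality.

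Take $F$ from Lemma 2. For $\alpha\in\mathcal C_{\le D}$, put $c_\alpha=1$ if $\alpha\in F$, and $c_\alpha=0$ otherwise. The cycles in $F$ use no deleted edge and use each kept edge at most twice. This gives (1), and also $\sum_{\alpha\in F}|\alpha|\le2h$. Since $D+1-|\alpha|\le0$ whenever $|\alpha|>D$,

$$\sum_{\alpha\in\mathcal C_{\le D}}(D+1-|\alpha|)\,c_\alpha\ \ge\ \sum_{\alpha\in F}(D+1-|\alpha|)\ \ge\ (D+1)(h-n+2)-2h .$$

This is (2). ∎

## 3. The hierarchy of relaxations

The proof of the main theorem is complete. The form (2) also shortens the companion result of [1, Section 3.2] on LP relaxations, in which all variables range over $[0,1]$.

**Theorem 3 (Chimani–Wiedera).** *Let $D\ge3$.*

*(a) If $(s,c)$ is feasible for the relaxation of $\mathrm{CM}_{D+1}$, then dropping the variables of the cycles of length $D+1$ leaves a feasible point of the relaxation of $\mathrm{CM}_D$.*

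*(b) On some unweighted graph, the relaxation of $\mathrm{CM}_{D+1}$ has a strictly larger optimum than that of $\mathrm{CM}_D$.*

In [1], part (a) is derived from an auxiliary inequality, $\sum_\alpha(|\alpha|-2)c_\alpha\le2n-4$, which is proved separately by contradiction. We do not need it. For part (b) we follow the idea in [1] of subdividing a dense graph, and give explicit parameters.

*Proof of (a).* The vector $s$ is unchanged, and dropping non-negative variables preserves (1). To check (2), consider the affine function

$$\Phi(t)=\sum_{\alpha\in\mathcal C_{\le D+1}}(t-|\alpha|)\,c_\alpha-t(h-n+2)+2h .$$

Summing the constraints (1) of $\mathrm{CM}_{D+1}$ over all edges gives $\Phi(0)\ge0$. The cycle constraint of $\mathrm{CM}_{D+1}$ says that $\Phi(D+2)\ge0$. Hence $\Phi(D+1)\ge0$. This is the cycle constraint of $\mathrm{CM}_D$, because cycles of length $D+1$ have coefficient zero in $\Phi(D+1)$. ∎

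*Proof of (b).* Let $\ell=\lceil (D+2)/4\rceil$, and obtain $G$ from $K_{18,18}$ by replacing each edge with a path of length $\ell$. Then $m=324\ell$ and $n-2=m-290$.

The girth is $4\ell\ge D+2$, so neither model has any cycle variables, and (1) holds automatically. For $j\in\{D,D+1\}$, the cycle constraint of $\mathrm{CM}_j$ reads $s(E)\ge L_j$, where

$$L_j=m-\frac{j+1}{j-1}\,(n-2).$$

Clearly $L_D<L_{D+1}<m$. Since $\ell\le(D+5)/4$ and $D\ge3$,

$$D\,L_{D+1}=290(D+2)-648\ell\ \ge\ 128D-230\ >\ 36D .$$

Thus $z=\max\{36,L_D\}$ is smaller than $L_{D+1}$.

Set $s_e=z/m$ for every edge, so that $1/(9\ell)\le s_e\le1$. Every subdivision of $K_5$ or $K_{3,3}$ in $G$ contains at least nine of the paths of length $\ell$, so the Kuratowski constraints hold. The cycle constraint of $\mathrm{CM}_D$ holds because $z\ge L_D$. It implies Euler's bound, since $h\le\frac{D+1}{D-1}(n-2)\le2n-4$.

So the relaxation of $\mathrm{CM}_D$ has optimum at most $z$, while that of $\mathrm{CM}_{D+1}$ has optimum at least $L_{D+1}>z$. ∎

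The first step, from the Kuratowski model to $\mathrm{CM}_3$, is strict as well. Subdivide one edge of $K_{4,4}$ once. The resulting graph has $n=9$ and $m=17$, and it is triangle-free and not bipartite. The point $s_e=1/9$ is feasible for the relaxed Kuratowski model and has value $17/9$. In $\mathrm{CM}_3$, the cycle constraint forces $h\le14$, that is, $s(E)\ge3$.

**Scope.** The paper [1] also introduces further constraint classes, including Euler inequalities for subgraphs that were recently used in [4], and it reports experiments. These are separate from the two theorems above and are not revisited here.
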